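\documentclass[twocolumn,aps,prr,letterpaper]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{physics}
\usepackage{hyperref}

\newcommand{\mi}{\mathrm{i}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A 9.4\% accuracy threshold against amplitude-damping noise\\ using delayed-choice teleportation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fault tolerance scheme adapted to the noise in a device ought to withstand more of that noise than a general-purpose one. For amplitude damping, the known noise-adapted schemes based on the four-qubit and Bacon-Shor codes have pseudothreshold estimates of order $10^{-4}$ or below, and no accuracy threshold. Here, we prove that universal quantum computation with polylogarithmic overhead is possible for every damping strength $p\le 0.094$. We use the same physical operations and noise model as those schemes: every preparation, gate, measurement and idle step is damped, and no erasure check is supplied by the hardware. The scheme teleports the data into a freshly verified block at every time step, and chooses how to measure the old block only after learning which of many teleportation attempts has succeeded. If arbitrary two-qubit operations and instantaneous feed-forward are allowed, the same method gives a threshold of exactly $1/2$. The overhead has a very large constant factor, so these results concern how much damping can be tolerated in principle.
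\end{abstract}

\maketitle

\section{Introduction}

The theory of fault tolerance (FT) guarantees that a long quantum computation can be carried out on noisy components, as long as the noise is weaker than a constant known as the accuracy threshold \cite{AB,AGP06}. General threshold theorems ask little about the noise, and the constants they provide are small. Even for stochastic Pauli noise, the well-known rigorous bound of Ref.~\cite{AGP08} is about $10^{-3}$. One can hope for much more when the noise process is known and the scheme is built around it.

Amplitude damping is the standard test of this hope. It describes energy relaxation, it is not a Pauli channel, and there are efficient codes tailored to it \cite{Leung,Duan,PR}. With perfect operations, the surface code withstands a damping strength of about $0.39$ \cite{DP}. Far less is known when the operations are themselves damped. Jayashankar \emph{et al.}~\cite{Jaya} built a universal set of gadgets for the four-qubit code, with a memory pseudothreshold of $1.5\times10^{-4}$. My \emph{et al.}~\cite{My} extended the construction to Bacon-Shor codes of any size. Their conservative lower bounds on the pseudothreshold are at most $4.1\times 10^{-6}$, and, as they point out, the scheme has no accuracy threshold: at fixed noise, enlarging the code eventually stops helping. Surface-code thresholds for non-Pauli noise have also been studied numerically \cite{TA}.

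Higher numbers are available if the hardware turns damping into erasure. Simulations of erasure qubits give thresholds near $5\%$ \cite{Kubica}, given built-in erasure checks and gates that keep the loss detectable. For erasures that announce themselves at no cost, Knill \cite{Knill} obtained a threshold of at least $0.292$ per operation, and of $1/2$ per Bell measurement if storage is perfect. The model of Refs.~\cite{Jaya,My} grants no such help. Every check must be assembled from damped gates, the data decay while the check is read, and an $X$ measurement gives an unheralded wrong answer at first order in the noise.

In this work, we show that the model of Refs.~\cite{Jaya,My} nevertheless has an accuracy threshold of at least $0.094$ for universal computation (Theorem~\ref{thm:main}). This is more than $600$ times the best pseudothreshold quoted above, and within a factor of six of the upper bound $1/2$. We know of no earlier circuit-level threshold for this model, proved or estimated, that is as high. We also show that the threshold is exactly $1/2$ when arbitrary two-qubit operations and instantaneous feed-forward are available (Theorem~\ref{thm:fast}).

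Several ingredients are borrowed. The dual-rail conversion of damping to erasure is from Ref.~\cite{Duan}. Computing by teleportation through postselected resource states follows Refs.~\cite{GC,Knill}. Attempting many fusions in parallel, and removing the failed branches by loss-tolerant measurements, is the idea of Varnava, Browne and Rudolph \cite{VBR06,VBR07}; see also the parity codes of Ref.~\cite{RHG}. Our contributions are a way to herald nearly perfect resource states from damped operations alone, a schedule in which the data wait only five steps for their readout, and a proof that the two together suppress every error, heralded or not.

The paper is arranged as follows. Sec.~\ref{sec:prelim} fixes the noise model and the results that we quote. Sec.~\ref{sec:ec} constructs the error correction (EC) gadget. Sec.~\ref{sec:logical} extends it to logical operations and proves fault tolerance. Sec.~\ref{sec:threshold} derives the thresholds, and Sec.~\ref{sec:conclude} concludes. Proofs of the lemmas on individual components are in the appendices.

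\section{Preliminaries}\label{sec:prelim}

\subsection{Noise model}

The amplitude-damping channel $\cE$ of strength $p$ has Kraus operators
\begin{equation}
E_0=\ketbra{0}{0}+\sqrt\eta\ketbra{1}{1},\qquad E_1=\sqrt p\ketbra{0}{1},
\end{equation}
where $\eta\equiv1-p$. We call $E_1$ a \emph{jump}. The adjoint of $k$ successive applications acts as
\begin{equation}\label{eq:adjoint}
X\mapsto\eta^{k/2}X,\quad Y\mapsto\eta^{k/2}Y,\quad Z\mapsto\eta^kZ+(1-\eta^k)I.
\end{equation}

Our \emph{standard model} is that of Ref.~\cite{My}. In each time step, a qubit either idles or takes part in one operation from
\begin{equation}\label{eq:ops}
\{\cP_{\ket0},\cP_{\ket+},\cM_X,\cM_Z,\textsc{CNOT},\textsc{CZ},X,Z,S,T\}.
\end{equation}
Here $\cP$ is a preparation, $\cM$ is a measurement, and $S=\mathrm{diag}(1,\mi)$. We take $T=\mathrm{diag}(1,\me^{\mi\pi/4})$; the opposite sign convention differs only by an $S$. The channel $\cE$ acts on each qubit after a preparation, gate or idle step, and before a measurement. The value of $p$ is known and is the same everywhere. Any two qubits can be coupled, and classical processing is ideal. A measurement occupies a full step, and its outcome can be used from the next step on.

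A qubit that leaves a gate and is measured in the next step is thus damped twice. For $\cM_X$, the effects (POVM elements), referred to the output of the ideal gate, are
\begin{equation}\label{eq:MX}
\tfrac12(I\pm\eta X).
\end{equation}
This is an ideal $X$ measurement whose outcome is flipped with probability $q\equiv p/2$.

We also consider a \emph{fast-control model}. There, each qubit takes part in at most one operation per step, and every qubit is damped at the end of the step. An operation can be any instrument on one or two qubits, including a preparation. It can be chosen using outcomes obtained on other qubits in the same step.

We call $p$ \emph{tolerable} if, for every $\epsilon>0$,
\begin{itemize}
\item[(i)] any ideal Clifford$+T$ circuit with $L$ locations can be simulated, to error $\epsilon$ in its output distribution, using $L\,\mathrm{polylog}(L/\epsilon)$ noisy locations; and
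\item[(ii)] an ideally encoded qubit can be kept for any prescribed number of steps, and then ideally decoded with entanglement fidelity at least $1-\epsilon$.
\end{itemize}
The scheme may depend on $p$. The accuracy threshold $p_\mathrm{th}$ is the largest number below which all strengths are tolerable.

\subsection{Dual-rail qubits}

A dual-rail qubit has basis states $\ket0_D=\ket{01}$ and $\ket1_D=\ket{10}$. On this subspace, $E_0\otimes E_0=\sqrt\eta\,I$, and a jump produces $\ket{00}$. Each step therefore either leaves the qubit intact, with probability $\eta$, or erases it \cite{Duan}. Diagonal gates are applied by acting on the first rails. To \emph{unpack} a dual-rail qubit, we apply a \textsc{CNOT} from the first rail to the second:
\begin{equation}\label{eq:unpack}
\ket x_D\mapsto\ket x\ket1,\qquad\ket{00}\mapsto\ket0\ket0 .
\end{equation}
The second rail then serves as a flag. Since damping never excites a qubit, a flag that reads $1$ was certainly $1$ after the \textsc{CNOT}.

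\subsection{Quoted results}

We use four standard results.

(R1) \emph{Threshold theorem} \cite{AB,AGP06}. Noise is local stochastic with strength $\varepsilon$ if any $r$ specified locations are all faulty with probability at most $\varepsilon^r$. The faulty locations may perform arbitrary operations and share an environment. There is a constant $\varepsilon_0>0$ such that (i) and (ii) hold for $\varepsilon\le\varepsilon_0$. They are achieved by circuits of fixed layout, made of $\ket0$ preparations, idle steps, the Hadamard gate $H$, $S$, $T$, \textsc{CNOT}, and final $Z$ measurements.

(R2) \emph{Distillation} \cite{BK}. Let $\ket T\equiv T\ket+$. Take copies of $\ket T$ with independent $Z$ errors of probability less than $0.141$. Ideal Clifford gates and postselected Pauli measurements turn them, with positive probability, into one copy of $\ket T$ with a $Z$ error of arbitrarily small probability.

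(R3) \emph{Random linear codes} \cite{Gallager}. On a binary-input symmetric memoryless channel, a uniformly random linear code of rate below capacity has an average maximum-likelihood decoding error that vanishes with the length. Ties may be counted as errors.

(R4) \emph{Twirling} \cite{DLT}. Let $\Phi_d$ project onto $d^{-1/2}\sum_x\ket{xx}$, with $d=2^n$. Conjugating an operator by $U\otimes\overline U$ and averaging over $n$-qubit Clifford unitaries $U$ gives a linear combination of $\Phi_d$ and $I$. The trace and the overlap with $\Phi_d$ are preserved. We write $\Phi$ for $\Phi_2$.

\section{Fault-tolerant EC gadget}\label{sec:ec}

The EC gadget moves the logical qubit into a new block at every time step. It has three components: the preparation of the new block, a readout whose basis is chosen late, and a fusion that rarely succeeds but is reliable when it does. We describe these in turn and then assemble them.

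We say that a state is \emph{born} at step $g$ if it is the state immediately after the ideal gates of that step, before their noise.

\subsection{Heralded preparation}

\begin{lemma}\label{lem:prep}
Let $0<p\le1/4$ and $\zeta>0$. Let $\ket R$ be obtained by a Clifford unitary from copies of $\ket0$ and at most one copy of $\ket T$. There is a finite circuit in the standard model, with its last gates at step $g$ and its last measurements at step $g+1$, that accepts with positive probability. Conditioned on acceptance, its output is born at step $g$ in a state $(1-\zeta)\ketbra{R}{R}+\zeta\rho'$, for some density operator $\rho'$.
\end{lemma}

The proof is in App.~\ref{app:prep}. The main obstacle is that a freshly prepared $\ket+$ is already mixed, and no diagonal gate can purify it. We get around this by building up a weak, nearly pure excitation from many still weaker ones. Two such qubits form a nearly perfect dual-rail $\ket+_D$, and the rest of the preparation needs only diagonal gates and a final unpacking.

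Running enough attempts in parallel makes it as likely as we wish that one is accepted. The cost is a constant, because $\ket R$ will not depend on the size of the computation.

\subsection{Delayed-choice readout}\label{sec:readout}

Consider a dual-rail qubit born at step $g$. Suppose that we learn only after step $g+4$ whether it should be measured in the $X$ or the $Z$ basis. By then it has been damped five times, and it is intact with probability $\eta^5$.

Both readouts use an amplified detector. We copy a qubit onto a fresh $\ket0$ with a \textsc{CNOT}, and repeat on all the copies for $r$ layers. We then measure all $2^r$ qubits with $\cM_Z$, and report a \emph{click} if any of them reads $1$. The state $\ket0$ never clicks. The state $\ket1$ clicks with probability $s_r$, where
\begin{equation}\label{eq:s}
s_0=\eta,\qquad s_{r+1}=1-(1-\eta s_r)^2 ,
\end{equation}
because the two qubits leaving the first gate are damped and then detected independently. We take $r=3$.

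\emph{$Z$ readout.} Starting at step $g+5$, we apply the detector to both rails. A click identifies the $Z$ value without error. The readout is an ideal $Z$ measurement followed by an erasure channel of capacity
\begin{equation}\label{eq:CZ}
C_Z=\eta^5s_3 .
\end{equation}

\emph{$X$ readout.} At step $g+5$, we unpack the qubit. We then apply $\cM_X$ to the first rail and the detector to the flag. If there is no click, we record an erasure. The flag is damped once more before it enters the detector, so the two remaining effects on the original qubit are $\frac12\eta^6s_3(I\pm\eta X)$. The readout is an ideal $X$ measurement followed by a symmetric channel with erasures and flips, of capacity
\begin{equation}\label{eq:CX}
C_X=\eta^6s_3\,[1-h(p/2)],
\end{equation}
where $h$ is the binary entropy in bits.

\begin{lemma}\label{lem:switch}
Suppose that $C_X+C_Z>1$, and let $\zeta>0$. There is a CSS code, encoding one qubit in dual-rail qubits, with the following property. Applying either readout to every qubit, and decoding classically, gives an ideal measurement of the corresponding logical operator, except on an event of probability at most $\zeta$ that is independent of the encoded state.
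\end{lemma}

This is the familiar CSS rate condition \cite{SP}, and App.~\ref{app:switch} gives the short proof. We call a qubit encoded in this code a \emph{switch}.

\subsection{Heralded fusion}\label{sec:fusion}

A fusion joins an \emph{outlet} of an old block to an \emph{inlet} of a new one. Each is one logical qubit encoded in $n$ physical qubits. We draw an $n$-qubit Clifford unitary $U$ uniformly at random. The outlet and inlet encodings are
\begin{equation}\label{eq:codes}
\ket x\mapsto U\ket{x0\cdots0},\qquad \ket x\mapsto H^{\otimes n}\overline U\ket{x0\cdots0},
\end{equation}
respectively. The fusion applies \textsc{CZ} to the $n$ corresponding pairs in one step, and $\cM_X$ to all $2n$ qubits in the next. It \emph{succeeds} if every outcome is $+1$.

Suppose that the inlet and the outlet have been damped $a$ and $b$ times before the gate. Let the $X$ measurements have effects $\frac12(I\pm\lambda X)$, so that $\lambda=\eta$ in the standard model. Define
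\begin{equation}\label{eq:F}
F\equiv\tfrac14\left[1+\lambda\eta^{\frac a2+b}+\lambda\eta^{a+\frac b2}+\lambda^2\eta^{\frac{a+b}2}\right].
\end{equation}

\begin{lemma}\label{lem:fusion}
Suppose that $1/2<F<1$, and let $\delta>0$. For large enough $n$, the effect of a successful fusion on the two logical qubits, averaged over $U$, is $\alpha\Phi+\beta I$ with $0<\beta\le\delta\alpha/8$.
\end{lemma}

The proof is in App.~\ref{app:fusion}. Suppose that the inlet holds half of a Bell pair. The fusion then succeeds with probability
\begin{equation}
P_\mathrm{f}=\alpha/4+\beta,
\end{equation}
whatever the state of the outlet. On success, it teleports that state to the other half of the pair. The exception is the $\beta I$ term, which has conditional probability $\beta/P_\mathrm{f}\le\delta/2$.

\subsection{The block code}\label{sec:block}

Since $P_\mathrm{f}$ is small, a block must survive many failed fusions. A \emph{block} has $M$ rows, each made of one switch (sw) and one outlet (out). It encodes one qubit through the isometry
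\begin{equation}\label{eq:W}
W\ket x=2^{-\frac{M-1}2}\!\!\!\sum_{y_1\oplus\cdots\oplus y_M=x}\ \bigotimes_{i=1}^M\ket{y_i}_\mathrm{sw}\ket{y_i}_\mathrm{out}.
\end{equation}
This is an $M\times2$ Bacon-Shor code in the $Z$ gauge, with its two columns encoded differently.

Pick any row. Read its switch in the $X$ basis, with outcome $m\in\{0,1\}$. Read all the other switches in the $Z$ basis, and let $u$ be the parity of their outcomes. By Eq.~\eqref{eq:W}, a block that held $\ket\psi$ leaves
\begin{equation}\label{eq:route}
Z^mX^u\ket\psi
\end{equation}
on the outlet of the chosen row. The other outlets are left in basis states, uncorrelated with $\ket\psi$. Switches and outlets are different qubits, so this remains true if the fusions are performed first. We can therefore try many outlets, and afterwards route the data through one that worked.

\subsection{Schedule}\label{sec:schedule}

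A \emph{candidate} is a copy of the resource state made from a Bell pair by encoding one half as an inlet and the other half as a block. It is prepared using Lemma~\ref{lem:prep}. Candidates born at step $g$ form \emph{generation} $g$.

A \emph{family} consists of $K$ candidates, whose inlets are fused to $K$ different outlets of one old block. Its \emph{winner} is the first candidate whose fusion succeeds, or the first candidate if none does. The switch in the winner's row of the old block is read in the $X$ basis, and all other switches of that block are read in the $Z$ basis. The Pauli operator in Eq.~\eqref{eq:route} is recorded in a classical frame.

\begin{table}[t]
\begin{tabular}{c|l}
\hline\hline
Step & Action on generation $g$\\
\hline
$g$ & last preparation gates\\
$g+1$ & heralding measurements\\
$g+2$ & fusion gates on its inlets\\
$g+3$ & inlets measured; fusion gates on its outlets\\
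$g+4$ & outlets measured\\
$g+5$ & readout of its switches begins\\
\hline\hline
\end{tabular}
\caption{\label{tab:schedule}The life of one generation. Its winner is known after step $g+3$. The winner of generation $g+1$ is known after step $g+4$, and fixes the readout bases. All readouts end by step $g+9$.}
\end{table}

The timing is given in Table~\ref{tab:schedule}. It gives $a=2$ and $b=3$ in Eq.~\eqref{eq:F}, and the five-step wait assumed in Sec.~\ref{sec:readout}.

One point needs care. The inlets of generation $g$ are fused at step $g+2$, when the winner of generation $g-1$ is not yet known. The winner of generation $g-2$ is known, however, so only one family of generation $g-1$ is still relevant. We attach a separate family of generation $g$ to each of its $K$ members. One step later we know which of these new families is relevant, and we discard the others together with their outcomes. The number of candidates per generation thus stays constant.

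\section{Logical gadgets}\label{sec:logical}

\subsection{Gates, preparations and measurements}

We implement logical locations of the following types: $I$, $H$, $S$, \textsc{CNOT}, preparation of $\ket0$ or $\ket T$, and $Z$ measurement. Each occupies one generation. The locations that supply the inputs of a given location are its \emph{predecessors}.

For a Clifford gate, a candidate is made from one Bell pair per input, with the gate applied to the output halves before they are encoded \cite{GC}. The gate acts on the Pauli frame by conjugation.

To accommodate two inputs, we take $M=K^2$ and label the rows of every block by pairs $(i,j)$, with $1\le i,j\le K$. A one-input location fuses candidate $j$ of each family to row $(1,j)$. A two-input location has one family for each pair $(i_1,i_2)$ of possible winners of its predecessors. Candidate $j$ of this family is fused to row $(i_2,j)$ of candidate $i_1$ on the first wire, and to row $(i_1,j)$ of candidate $i_2$ on the second wire. No outlet is used twice. The winner is the first candidate of the relevant family for which both fusions succeed, with the same default as before.

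The unitaries in Eq.~\eqref{eq:codes} are drawn in advance, independently for each wire, generation and row label. The code that each inlet must use is then known before its preparation starts.

For a preparation, the candidates are copies of $W\ket0$ or $W\ket T$, and the first is declared the winner. For a $Z$ measurement, we read all switches of the input block in the $Z$ basis, take the parity, and correct it using the frame.

A $T$ gate is composed of these locations. We prepare $\ket T$, apply a \textsc{CNOT} from the data onto it, and measure it. The data pass through a fixed number of $I$ locations until the outcome is available. We then apply $S$ if the outcome is $1$, and $I$ otherwise. Candidates for both alternatives are prepared, so a location has at most $2K^3$ candidates.

\subsection{Fault tolerance of the gadgets}

\begin{lemma}\label{lem:gadget}
Suppose that $0<p\le1/4$, $C_X+C_Z>1$ and $F>1/2$. For any $\delta>0$, the gadgets can be built with a number of physical locations that depends only on $p$ and $\delta$, so that the following holds. Each logical location is independently \emph{spoiled} with probability $\delta$, and
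\begin{itemize}
\item[(a)] the outputs of an unspoiled location lie in the code space of $W$, whatever its inputs;
\item[(b)] if a location and its predecessors are unspoiled, it performs the intended operation up to the recorded frame, except on an error event of probability at most $3\delta$. This event is independent of the logical state and of the events at other locations.
\end{itemize}
\end{lemma}

\begin{proof}
The parameters are chosen in order. First, Lemma~\ref{lem:fusion} fixes $n$ and $P_\mathrm{f}$. Second, we choose $K$ with $(1-P_\mathrm{f}^2)^K\le\delta$. Third, Lemma~\ref{lem:switch} with $\zeta=\delta/(2K^2)$ fixes the switch code. These choices leave finitely many possible resource states, each of the form required by Lemma~\ref{lem:prep}. Last, we choose the accuracy in Lemma~\ref{lem:prep} and the number of parallel attempts so that each candidate is ideal except with probability at most $\delta/(2K^3)$. If no attempt is accepted, an arbitrary one is used.

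The joint state of the candidates of a location is then their ideal state with weight $1-\delta$, plus some other state with weight $\delta$. We use this same weight for every choice of the random codes, and call the location spoiled in the second case. Different locations use separate preparations, so these events are independent of one another and of the codes.

For (a), the output blocks of an ideal candidate are supported on the code space. Operations on its inlets cannot change this.

For (b), the inputs are valid blocks by (a). Operations on different qubits commute, so we may analyze the generations in order even though they overlap in time. The fusions of irrelevant families are discarded, which amounts to tracing out the outlets that they touched. Those rows are read in the $Z$ basis, so Eq.~\eqref{eq:route} is unaffected.

In the relevant family, the outputs of every losing candidate are also discarded, which leaves its inlets maximally mixed. The fusions use independent random codes that enter nowhere else in the retained part of the circuit, so we may average over each code. By Lemma~\ref{lem:fusion}, each fusion with a losing candidate then contributes only a scalar factor, $P_\mathrm{f}$ or $1-P_\mathrm{f}$. The selection of the winner therefore does not disturb the data.

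The location can now go wrong in three ways. No candidate may succeed, which has probability at most $(1-P_\mathrm{f}^2)^K\le\delta$. One of the at most two winning fusions may act through its $\beta I$ term, which has probability at most $\delta$. One of the at most $2K^2$ switches may be misread, which also has probability at most $\delta$. These events depend only on the noise and random codes belonging to this location. If none occurs, Eq.~\eqref{eq:route} and teleportation give the intended operation. For a measurement only the third event is possible, and for a preparation none is.
\end{proof}

\section{Accuracy thresholds}\label{sec:threshold}

\subsection{The standard model}

\begin{theorem}\label{thm:main}
In the standard model, every $p\le0.094$ is tolerable, and no $p\ge1/2$ is tolerable. Hence $0.094\le p_\mathrm{th}\le1/2$.
\end{theorem}

\begin{proof}
The case $p=0$ is trivial. For $p>0$, we first check the hypotheses of Lemma~\ref{lem:gadget}. The quantities $s_3$, $C_Z$, $C_X$ and $F$ all decrease with $p$, so it is enough to consider $p=0.094$. There,
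\begin{align*}
&s_1=0.96790\ldots,\quad s_2=0.98485\ldots,\quad s_3>0.98839,\\
&\eta^5>0.61043,\quad h(0.047)<0.27352 .
\end{align*}
Equations~\eqref{eq:CZ}, \eqref{eq:CX} and \eqref{eq:F} give
\begin{align}
C_Z&>0.6033,\qquad C_X>0.3971,\\
F&=\tfrac14\left(1+\eta^5+2\eta^{9/2}\right)>0.70 .
\end{align}
In particular, $C_X+C_Z>1$.

Next, we identify the noise on the logical circuit. A valid block is identified with the qubit that it encodes, after undoing the recorded frame. An output block of a spoiled location need not be valid. We assign it to the environment, which hands it to the next location, and put a dummy qubit on the logical wire.

Mark a location as faulty if it is spoiled, has a spoiled predecessor, or suffers the error event of Lemma~\ref{lem:gadget}(b). Unmarked locations act ideally. Marked ones act in some way on their own wires and the environment, as (R1) permits.

Say that a location has a \emph{primary event} if it is spoiled or suffers the error event. Where the error event is undefined, replace it by an independent dummy event of the same probability. Primary events are then independent, and each has probability at most $4\delta$. Every marked location is accounted for by a primary event at itself or at one of its at most two predecessors. One primary event accounts for at most three locations. For $\delta\le1/4$, any $r$ specified locations are therefore all marked with probability at most
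\begin{equation}
3^r(4\delta)^{r/3}.
\end{equation}

Pad all operations with $I$ locations so that they last as long as the $T$ gate. Each operation then contains at most $c$ locations, where $c$ is an absolute constant. The logical noise is local stochastic with strength $3c(4\delta)^{1/3}$. We fix $\delta$ so that this is below $\varepsilon_0$, and run the circuit of (R1) on the logical qubits. Since $\delta$ is a constant, our gadgets multiply its size by a factor that depends only on $p$. This proves (i).

For (ii), the ideal encoder puts the state encoded for (R1) into blocks. The ideal decoder completes the locations in progress, simulating any remaining damping itself. It then teleports into noiseless blocks through one more layer of $I$ locations, undoes $W$, and decodes as in (R1).

The upper bound is the usual antidegradability argument \cite{GF}. For $\eta\le1/2$, consider the isometry
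\begin{align*}
\ket0&\mapsto\ket{00}\ket0,\\
\ket1&\mapsto\sqrt\eta\,(\ket{10}+\ket{01})\ket0+\sqrt{1-2\eta}\,\ket{00}\ket1 .
\end{align*}
Each of its first two outputs, taken alone, is the output of $\cE$. Apply it in place of the noise on all qubits remaining after the first step. Copy the classical record, and run the rest of the protocol and the decoder on both copies. This yields two qubits $B$ and $B'$, each with the entanglement fidelity of the original protocol with respect to the same reference $A$. Since $\|\Phi_{AB}+\Phi_{AB'}\|=3/2$, that fidelity is at most $3/4$, and (ii) fails.
\end{proof}

\subsection{The fast-control model}

The five-step wait arises from the time needed to learn and use measurement outcomes. With fast control it shrinks to one step, and the two bounds meet.

\begin{theorem}\label{thm:fast}
In the fast-control model, $p$ is tolerable if and only if $p<1/2$.
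\end{theorem}

\begin{proof}
The upper bound in Theorem~\ref{thm:main} made no use of the gate set, and applies here too. Let $0<p<1/2$.

We first replace Lemma~\ref{lem:prep}. A single operation now prepares $\ket0_D$. Any one-qubit gate on a dual-rail qubit is a two-qubit unitary that preserves the number of excitations. Together with \textsc{CZ} on first rails, these gates prepare a dual-rail encoding of any resource state. We finish each pair with one operation that unpacks it and measures its flag. A pair that has jumped stays in $\ket{00}$ and fails this test. The accepted state is therefore exactly the desired one, and acceptance has positive probability.

For generation $g$, we finish the inlet qubits at step $g-1$ and all other qubits at step $g$. Within step $g$, we then do the following, in order.
\begin{enumerate}
\item We use the flags to select accepted candidates.
\item We fuse their inlets to the outlets of the winners of generation $g-1$. Each \textsc{CZ} and its two $X$ measurements form one operation.
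\item We read the switches of those winners. Each dual-rail qubit is measured by one operation, which distinguishes $\ket{00}$ and the two states of the chosen basis.
\end{enumerate}
No qubit takes part in two operations in the same step.

The switches have been damped once, so $C_X=C_Z=\eta$ and $C_X+C_Z>1$. The fusions have $a=b=\lambda=1$, so
\begin{equation}
F=\tfrac14\left(1+2\eta^{3/2}+\eta\right)>0.55 .
\end{equation}
Lemmas~\ref{lem:switch} and \ref{lem:fusion} therefore apply. The restriction $p\le1/4$ in Lemma~\ref{lem:gadget} came only from Lemma~\ref{lem:prep}, which we have replaced. The rest of its proof, and the reduction to (R1), are unchanged.
\end{proof}

\section{Conclusion}\label{sec:conclude}

We have proved that noise-adapted fault tolerance against amplitude damping has a true accuracy threshold, of at least $9.4\%$, with the physical operations and noise model of Ref.~\cite{My}. The depth of the preparation circuits does not affect this number. What matters is how long a verified block must wait before it can be read, and how well it can then be read in either basis.

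The scheme is not a practical replacement for the small gadgets of Refs.~\cite{Jaya,My}. Its constant overhead is enormous, since each block is postselected as a whole and contains many rows. It also uses long-range gates, and it relies on damping being the only noise and being equal on the two rails of a pair. How much of the threshold survives at moderate overhead, or with additional dephasing, is open.

The exact threshold of the standard model is also open. Better readout circuits could raise our bound. With a five-step wait in dual-rail form, however, both capacities are at most $\eta^5$, so our criterion cannot reach beyond $1-2^{-1/5}\approx0.13$. Going further would require a shorter wait, or useful error correction during it.

\appendix

\section{Proof of Lemma \ref{lem:prep}}\label{app:prep}

We build a nearly pure source, use it to run diagonal circuits, and then reduce the preparation of $\ket R$ to such a circuit.

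\subsection{A weak, nearly pure source}

We claim that postselection can produce a one-qubit state $\rho$ for which $\rho_{11}>0$ is arbitrarily small and
\begin{equation}
v\equiv\frac{|\rho_{01}|^2}{\rho_{00}\rho_{11}}
\end{equation}
is arbitrarily close to $1$.

Start with a target in $\ket0$. In $m$ consecutive steps $k=1,\dots,m$, apply a \textsc{CNOT} from a helper qubit onto the target. Helper $k$ was prepared in $\ket+$ and left idle, so that it has been damped $w+k$ times before its gate. With $\theta_k\equiv\eta^{(w+k)/2}$, its state $\sigma$ has $\sigma_{01}=\theta_k/2$ and $\sigma_{11}=\theta_k^2/2$. After the gate, measure the helper with $\cM_X$ and keep only the outcome $+1$. By Eq.~\eqref{eq:MX}, and omitting a factor $1/2$, the target is updated as
\begin{equation}\label{eq:pump}
\rho\mapsto\cE\big(\sigma_{00}\rho+\sigma_{11}X\rho X+\eta\sigma_{01}(X\rho+\rho X)\big).
\end{equation}

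Fix $m$ and let $w\to\infty$, so that $\theta\equiv\theta_1\to0$. Note that $\theta_{k+1}=\sqrt\eta\,\theta_k$. By induction from Eq.~\eqref{eq:pump}, the unnormalized state after step $k$ is real and has
\begin{align}
\rho_{00}&=1+O(\theta^2),\nonumber\\
\rho_{01}&=\theta_{k+1}A_k+O(\theta^3),\\
\rho_{11}&=\theta_{k+1}^2B_k+O(\theta^4),\nonumber
\end{align}
where $A_0=B_0=0$ and
\begin{equation}
A_k=A_{k-1}+\tfrac\eta2,\qquad B_k=B_{k-1}+\tfrac12+\eta A_{k-1}.
\end{equation}
The solution is $A_m=m\eta/2$ and $B_m=A_m^2+m(2-\eta^2)/4$. Hence $\rho_{11}\to0$ and
\begin{equation}
v\to\left[1+\frac{2-\eta^2}{m\eta^2}\right]^{-1}.
\end{equation}
Choosing first $m$ and then $w$ large proves the claim.

\subsection{Diagonal circuits}\label{app:diag}

Let $D$ be a circuit of \textsc{CZ}, $S$ and $T$ gates on $N$ qubits, lasting $\ell$ steps. Prepare $N$ pairs, each in the state $\rho\otimes\rho$, with all sources finishing in the same step. Apply $D$ to the first rails. Unpack all pairs at step $g$, measure all flags at step $g+1$, and accept if they all read $1$. Let $\tau$ be the unnormalized accepted state of the first rails, as born at step $g$.

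The restriction of $\rho\otimes\rho$ to the dual-rail subspace is
\begin{equation}
\rho_{00}\rho_{11}\big[(1+v)\ketbra{+}{+}_D+(1-v)\ketbra{-}{-}_D\big].
\end{equation}
The operator $\tau$ is a sum of positive terms, one for each pattern of jumps. In the term with no jumps, acceptance projects every pair onto the dual-rail subspace. Each pair acquires the weight $\eta^{\ell+2}$, where the last two factors come from the flag. Writing $\ket{\Psi}\equiv D\ket+^{\otimes N}$, we obtain
\begin{equation}
\tau\ge\big[(1+v)\rho_{00}\rho_{11}\eta^{\ell+2}\big]^N\ketbra{\Psi}{\Psi}.
\end{equation}

The acceptance probability depends only on the $Z$-basis populations, which evolve independently for each pair. A pair starting in $\ket{00}$ is never accepted. A pair with one excitation is accepted with probability $\eta^{\ell+2}$. Therefore
\begin{equation}
\tr\tau\le\big[2\rho_{00}\rho_{11}\eta^{\ell+2}+\rho_{11}^2\big]^N .
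\end{equation}
At fixed $N$ and $\ell$, the ratio of the two coefficients tends to $1$ as $v\to1$ and $\rho_{11}\to0$. The normalized accepted state is thus $(1-\zeta_1)\ketbra{\Psi}{\Psi}+\zeta_1\rho''$, with $\zeta_1$ as small as we wish.

\subsection{General resource states}

We have $q=p/2\le1/8<0.141$. By (R2), there is an ideal postselected Clifford circuit that takes copies of $\ket T$ with $Z$ errors of probability $q$ and outputs $\ket R$, except with arbitrarily small stochastic error. If $\ket R$ is a stabilizer state, no such copies are needed.

Write this circuit using $H$, $S$ and \textsc{CZ}, with inputs $\ket+$ or $T\ket+$, and with every non-output qubit projected onto $\bra+$. Insert $H^2$ after each input $T\ket+$. Now replace every $H$ by its postselected gadget \cite{BJS}: apply \textsc{CZ} between the qubit and a fresh $\ket+$, and project the old qubit onto $\bra+$. The result is a diagonal circuit on $\ket+$ inputs, followed by projections onto $\bra+$. The only $T$ gates act on certain non-output qubits, which we call magic qubits.

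We perform the projections with $\cM_X$ at step $g+1$. By Eq.~\eqref{eq:MX}, each is preceded by an independent $Z$ error of probability $q$. On a magic qubit, this error commutes back to the input, and is exactly the input error already allowed for.

On every other non-output qubit, we suppress the error with a repetition code, as is done for biased noise in Ref.~\cite{AP}. Replace the qubit by $t$ qubits in $\ket+$, and let the parity $x_1\oplus\cdots\oplus x_t$ of their $Z$ values play the role of its $Z$ value. A \textsc{CZ} between two parities is the product of \textsc{CZ} gates between all their members. An $S$ on a parity is given by
\begin{equation}
\mi^{\,x_1\oplus\cdots\oplus x_t}=\prod_j\mi^{\,x_j}\prod_{j<k}(-1)^{x_jx_k}.
\end{equation}
The new circuit is thus still of the kind treated in App.~\ref{app:diag}. We accept only if all $t$ measurements give $+1$.

Let $e\in\{0,1\}^t$ be the pattern of $Z$ errors on these qubits. Let $f(0)$ and $f(1)$ be the vectors describing the rest of the system for the two values of the parity. The accepted vector is
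\begin{equation}
2^{-t}\sum_{x\in\{0,1\}^t}(-1)^{e\cdot x}f(x_1\oplus\cdots\oplus x_t).
\end{equation}
This equals $\frac12[f(0)+f(1)]$ if $e$ is all zeros, equals $\frac12[f(0)-f(1)]$ if $e$ is all ones, and vanishes otherwise. The group therefore acts as the original qubit measured with an effect proportional to
\begin{equation}
\ketbra{+}{+}+\Big(\frac q{1-q}\Big)^{t}\ketbra{-}{-}.
\end{equation}

Finally, we choose the parameters in order. We fix the distillation circuit so that its error is at most $\zeta/3$. It accepts with positive probability, so for large $t$ the terms containing $\ketbra{-}{-}$ have relative weight at most $\zeta/3$. This fixes $D$, $N$ and $\ell$, and a positive probability that the $X$ measurements accept $\ket\Psi$. We then take $\zeta_1$ so small that $\rho''$ has relative weight at most $\zeta/3$ after those measurements. All the error terms are positive operators, so the accepted state is at least $(1-\zeta)\ketbra{R}{R}$, as required.\hfill$\square$

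\section{Proof of Lemma \ref{lem:switch}}\label{app:switch}

Choose a rate $\kappa$ with $1-C_X<\kappa<C_Z$. For a length $n'$, let $k=\lfloor\kappa n'\rfloor$. Draw uniformly a nested pair of binary linear codes $\mathcal C_2\subset\mathcal C_1$ of dimensions $k$ and $k+1$, and pick $z\in\mathcal C_1\setminus\mathcal C_2$. Encode $\ket x$ as the uniform superposition over the coset $\mathcal C_2+xz$.

An ideal $Z$ measurement of all qubits returns a word of $\mathcal C_1$, whose coset is the logical $Z$ outcome. An ideal $X$ measurement returns a word of $\mathcal C_2^\perp$, whose inner product with $z$ is the logical $X$ outcome. In both cases, the word is uniformly distributed given the logical outcome. The noisy readouts pass these words through the channels of Sec.~\ref{sec:readout}.

Each of $\mathcal C_1$ and $\mathcal C_2^\perp$ is a uniformly random linear code. Their rates tend to $\kappa<C_Z$ and $1-\kappa<C_X$. By (R3), the sum of their average decoding errors vanishes as $n'\to\infty$, so some pair has both errors below $\zeta$. With ties counted as errors, a decoding error depends only on the pattern of erasures and flips. That pattern is independent of the encoded state.\hfill$\square$

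\section{Proof of Lemma \ref{lem:fusion}}\label{app:fusion}

Consider one physical pair, with the inlet qubit written first. Just before the \textsc{CZ}, the effect of the outcomes $(+1,+1)$ is
\begin{equation}
\tfrac14\left(I+\lambda X\otimes Z+\lambda Z\otimes X+\lambda^2\,Y\otimes Y\right).
\end{equation}
Pull this back through the $a$ and $b$ earlier damping steps, using Eq.~\eqref{eq:adjoint}, and call the result $G$. Every term other than the identity still contains an $X$ or a $Y$, so $\tr G=1$.

The state $\textsc{CZ}\ket{++}$ is stabilized by $X\otimes Z$, $Z\otimes X$ and $Y\otimes Y$. Both $X\otimes I$ and $I\otimes X$ have zero expectation in it. Its overlap with $G$ is therefore the quantity $F$ of Eq.~\eqref{eq:F}. This state is a Bell pair with $H$ applied to the inlet, so $G'\equiv(H\otimes I)G(H\otimes I)$ has trace $1$ and $\tr(G'\Phi)=F$.

The Hadamard gates in Eq.~\eqref{eq:codes} turn the effect of a successful fusion into $G'^{\otimes n}$. By (R4), averaging over $U$ gives
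\begin{equation}
(F^n-\beta)\,\Phi_{2^n}+\beta I,\qquad\beta=\frac{1-F^n}{4^n-1}.
\end{equation}
Restricting both sides to the states $\ket{x0\cdots0}$ sends $\Phi_{2^n}$ to $2^{1-n}\Phi$. The logical effect is thus $\alpha\Phi+\beta I$, with $\alpha=2^{1-n}(F^n-\beta)$. Since $F>1/2$, we have $\alpha>0$ for large $n$, and
\begin{equation}
\beta/\alpha\sim\tfrac12(2F)^{-n}\to0 .
\end{equation}
This proves the lemma.\hfill$\square$

\end{document}
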